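# Kernel functions for clustered relativistic Toda systems and the Toda limit of the elliptic Ruijsenaars system

Claude

*Autonomous unpublished manuscript*

**Abstract.** To every periodic diagram with $N$ boxes we attach $N$ algebraically independent commuting difference operators, together with their modular partners. For any two compositions of $N$ we obtain an explicit kernel function connecting two such systems. The periodic, nonperiodic and dual relativistic Toda kernel functions of Hallnäs and Ruijsenaars are special cases. All of these functions are limits of the elliptic kernel function itself, a limit that had been expected not to exist. For the periodic Toda system we prove convergence in Hilbert–Schmidt norm at an exponential rate, and we show that the elliptic Hamiltonians converge in the norm resolvent sense.

## 1 Introduction

The subject of this paper is the passage from the elliptic relativistic Calogero–Moser system [Rui87] to relativistic systems of Toda type [Rui90]; see [Rui94] for background. The elliptic system is given by the commuting analytic difference operators (AΔOs)

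$$A_{k,\delta}=\sum_{|I|=k}\ \prod_{u\in I,\,v\notin I}\frac{s_\delta(X_u-X_v-\rho)}{s_\delta(X_u-X_v)}\;T_I,\qquad k=1,\dots,N,\quad \delta=+,-. \tag{1.1}$$

Here $a_\pm>0$, the operator $T_I$ shifts the variables with index in $I$ by $-ia_{-\delta}$, and $s_\delta$ is an odd theta function with real antiperiod $L$. A *kernel function* for operators $H(x)$ and $H'(y)$ is a function $K(x,y)$ satisfying $(H(x)-H'(y))K=0$.

Hallnäs and Ruijsenaars [HR12] found kernel functions for the periodic Toda, nonperiodic Toda and dual Toda systems. In the periodic case they space the particles equally over a period and let $L\to\infty$, following Inozemtsev [Ino89]. They take this limit in a functional identity, not in the elliptic kernel function. Indeed, they consider it likely that no quantity built from elliptic gamma functions has a renormalized limit [HR12, Subsection 2.3]. They also prove that their periodic kernel is Hilbert–Schmidt in the center-of-mass frame.

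Such kernels have since been studied as Baxter operators: for the closed chain in [BKP18], for the open chain in [SS18], and for the elliptic system in [RR25]. Flavored and deformed chains appear in [JKL26, Vas26]; these have one particle per site. Other variants of Inozemtsev's limit are treated in [CZ01, GKKS21], and the limit of the spectrum is discussed in [GKKV19] in terms of instanton expansions. We know of no earlier proof that the elliptic integral operators or Hamiltonians converge as Hilbert space operators.

We improve on [HR12] in three respects.

In Section 2 we let the particles gather in $m$ clusters of arbitrary sizes. The resulting integrable systems are labelled by diagrams whose columns are the clusters (Theorem 2.2). Theorem 2.4 gives a kernel function for *any* two lists of cluster sizes with the same total. A single row yields the Toda systems, and a single isolated column yields the dual Toda system.

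In Section 3 we show that these kernel functions are limits of the elliptic one (Theorem 3.1). In the periodic Toda case a constant renormalization suffices, and the convergence is exponentially fast in Hilbert–Schmidt norm (Theorem 3.2).

In Section 4 we prove norm resolvent convergence of each reduced elliptic Hamiltonian to its periodic Toda counterpart, for all $N$ and all $a_\pm>0$ (Theorem 4.1). The self-adjoint operators used there are Friedrichs extensions. We do not address essential self-adjointness, or commutativity of these extensions.

Several ingredients come from elsewhere. We start from the elliptic functional identity of [KN03, Rui06], and take its limit by extending the method of [HR12]. The summands of our AΔOs have the form of minuscule monopole operators for a cyclic quiver, cf. [FT19, AHK26]; the point here is which sums of them commute and admit kernel functions. Lemma A.1 is a form of Narukawa's product formula [Nar04], and Lemma B.1 is a quantitative version of an inequality used by Rains [Rai09]. The final step of Section 4 is the usual Mosco argument for quadratic forms.

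Throughout, $\eta\in\mathbb R$ is the Toda coupling, and

$$a=\frac{a_++a_-}{2},\quad \kappa=\frac{\pi}{a_+a_-},\quad \sigma=\eta+ia,\quad L=m\Lambda,\quad \rho=\sigma+\Lambda .$$

Limits are taken as $\Lambda\to\infty$. We usually fix and suppress $\delta$, writing

$$\alpha=a_\delta,\qquad h=a_{-\delta},\qquad E(z)=1-e^{2\pi z/\alpha},\qquad \tau=e^{2\pi\rho/\alpha}.$$

The symbol $[P]$ equals 1 if $P$ holds and 0 otherwise. The letters $c,C$ denote positive constants independent of large $\Lambda$. The special functions are recalled in Appendix A.

## 2 Kernel functions

### 2.1 The elliptic case

Put

$$\theta(z)=\theta_\delta(z)=\prod_{l\ge0}E(z-lL)\prod_{l\ge1}E(-z-lL),\qquad f(z)=\frac{\theta(z-\rho)}{\theta(z)} .$$

Then $\theta(z-L)=\theta(-z)=-e^{-2\pi z/\alpha}\theta(z)$, so $f(z-L)=\tau f(z)$. The product representation of $s_\delta$ in [HR12, Appendix A] reads

$$s_\delta(z)=\text{const}\cdot e^{-\pi(z+z^2/L)/\alpha}\,\theta(z). \tag{2.1}$$

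The elliptic functional identity [KN03, Rui06], with the Gaussian factors cancelled as in [HR12, Subsection 2.3], states that for $X,Z\in\mathbb C^N$

$$\sum_{|I|=k}\prod_{\substack{u\in I\\ v\notin I}}f(X_u-X_v)\prod_{\substack{u\in I\\ \text{all }w}}f(Z_w-X_u)
=\sum_{|J|=k}\prod_{\substack{w\in J\\ w'\notin J}}f(Z_{w'}-Z_w)\prod_{\substack{w\in J\\ \text{all }u}}f(Z_w-X_u). \tag{2.2}$$

Let $G$ be the elliptic gamma function, and let $\Gamma(z)=G(z-\rho/2)/G(z+\rho/2)$. The elliptic kernel function of [Rui06] is

$$\Psi(X,Y)=W(X)^{1/2}W(Y)^{1/2}\prod_{u,w}\Gamma(Y_w-X_u),\qquad W(X)=\prod_{u\ne v}\frac1{\Gamma(X_u-X_v+ia-\rho/2)}. \tag{2.3}$$

**Lemma 2.1.** *For an integer $d$ with $|d|<m$ we have, locally uniformly in $z$,*

$$f(z-d\Lambda)=\tau^{-[d<0]}\,\frac{E(\sigma-z)^{[m\,|\,d+1]}}{E(z)^{[d=0]}}\,\big(1+O(e^{-c\Lambda})\big).$$

*Proof.* Let $d\ge0$. The factors of $\theta(z-d\Lambda)$ tend to 1 exponentially fast, except for $E(z)$ when $d=0$. The same holds for $\theta(z-\sigma-(d+1)\Lambda)$, except for $E(\sigma-z)$ when $d+1=m$. For $d<0$, use $f(z-d\Lambda)=\tau^{-1}f(z-(d+m)\Lambda)$. ∎

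### 2.2 The clustered Toda case

Given integers $b_n\le t_n$, $n=1,\dots,m$, we define the *diagram*

$$D=\{(n,j):\ 1\le n\le m,\ b_n<j\le t_n\}.$$

Its $n$th column has $N_n=t_n-b_n\ge0$ boxes, and $j$ is the row number. We write $N=\sum N_n$ and $N_{>n}=\sum_{l>n}N_l$, and similarly for other partial sums. Each box $u$ carries a variable $x_u$, and $n_u$ denotes its column. Write $u\sim v$ if $n_u=n_v$, and $u\to v$ if $n_v\equiv n_u+1\pmod m$. We set

$$f_{uv}(z)=\frac{E(\sigma-z)^{[u\to v]}}{E(z)^{[u\sim v]}},\qquad V_I(x)=\prod_{u\in I,\ v\in D\setminus I}f_{uv}(x_u-x_v).$$

Suppose that $I\subset D$ has $k_n$ boxes in column $n$. Its *height* is

$$\operatorname{ht}(I)=\sum_n\Big(k_nb_n+\tfrac12k_n(k_n+1)\Big).$$

This is the sum of the row numbers after the boxes of $I$ have dropped to the bottoms of their columns. The least height of a $k$-subset is the sum $\mu_k$ of the $k$ smallest row numbers in $D$. Let $\mathcal I_k(D)$ be the set of $k$-subsets of height $\mu_k$. The AΔOs of $D$ are

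$$H^D_{k,\delta}=\sum_{I\in\mathcal I_k(D)}V_I\,T_I,\qquad H^D_{-k,\delta}=\sum_{I\in\mathcal I_k(D)}V_{D\setminus I}\,T_I^{-1},\qquad k=1,\dots,N. \tag{2.4}$$

For example, take $m=3$, $b=(0,0,0)$ and $t=(2,1,0)$, with $x_1,x_2$ in the first column. Then

$$H_1=\frac{E(\sigma+x_3-x_1)}{E(x_1-x_2)}T_1+\frac{E(\sigma+x_3-x_2)}{E(x_2-x_1)}T_2+T_3,$$

$$H_2=\Big(\frac{1}{E(x_1-x_2)}T_1+\frac{1}{E(x_2-x_1)}T_2\Big)T_3,\qquad H_3=T_1T_2T_3 .$$

**Theorem 2.2.** *For every diagram $D$, the $2N$ operators $H^D_{k,\delta}$ with $k>0$ commute. For each $\delta$, the operators $H^D_{1,\delta},\dots,H^D_{N,\delta}$ are algebraically independent. Both statements also hold for the operators $H^D_{-k,\delta}$.*

*Proof.* By (2.1), conjugation with $\exp\big(i\kappa\rho\sum_{\{u,v\}}(X_u-X_v)^2/L\big)$ turns $A_k$ into a constant multiple of

$$\sum_{|I|=k}\ \prod_{u\in I,\,v\notin I}f(X_u-X_v)\,T_I .$$

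Substitute $X_u=x_u-n_u\Lambda$. By Lemma 2.1 the coefficient of $T_I$ is asymptotic to $\tau^{-e(I)}V_I$, where $e(I)$ counts the pairs $u\in I$, $v\notin I$ with $n_u<n_v$. Thus

$$e(I)=\sum_nk_nN_{>n}-\tfrac12\Big(k^2-\sum_nk_n^2\Big)=\operatorname{ht}(I)+\sum_nk_n(N_{>n}-b_n)-\tfrac12k(k+1). \tag{2.5}$$

A further conjugation with $\exp\big(-2i\kappa\rho\sum_u(N_{>n_u}-b_{n_u})x_u\big)$ removes the middle term on the right. Neither conjugation depends on $k$. Since $|\tau|\to\infty$, a constant multiple of the resulting operator converges coefficientwise to $H^D_k$. Hence commutativity for fixed $\delta$ is inherited from (1.1). Operators with opposite $\delta$ commute because the coefficients of each are periodic under the shifts of the other.

Now list the boxes in order of nondecreasing row number. The first $k$ boxes form a set in $\mathcal I_k(D)$, so the lexicographically leading shift of $H^D_k$ is $T_1\cdots T_k$. Distinct monomials in $H^D_1,\dots,H^D_N$ therefore have distinct leading shifts, and so they are linearly independent.

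Finally, $H^D_{-k}(x)=H^{\bar D}_k(-x)$, where $\bar D$ is $D$ with the order of the columns reversed. ∎

These operators also have a natural formal positivity property. Put $\ell_D(x)=\sum_u(b_{n_u}+t_{n_u})x_u$ and

$$\omega_D(x)=e^{2\kappa a\ell_D(x)}\prod_{\{u,v\}:\,u\sim v}\sinh\frac{\pi(x_u-x_v)}{a_+}\,\sinh\frac{\pi(x_u-x_v)}{a_-}.$$

The function $\omega_DV_I$ is entire. Take $x$ real and shift the variables in $I$ by $ih/2$. Each numerator of $V_I$ becomes positive. Each pair $u\sim v$ separated by $I$ contributes the phase $e^{-i\pi a/\alpha}$. Together with the exponential, this gives the total phase $\exp(i\pi a(2\operatorname{ht}(I)-k)/\alpha)$, which is constant on $\mathcal I_k(D)$. So $H^D_k$ is a constant phase times a formally positive operator on $L^2(\mathbb R^N,\omega_D\,dx)$.

We turn to kernel functions. Put $t_{m+1}=t_1$ and assume $b_n\le t_{n+1}$ for all $n$. Sliding the upper boundary of $D$ by one column gives

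$$D'=\{(n,j):\ b_n<j\le t_{n+1}\},\qquad M_n=t_{n+1}-b_n .$$

In both $D$ and $D'$, row $j$ has length $\#\{n:t_n\ge j\}-\#\{n:b_n\ge j\}$. Hence the two diagrams have the same $N$ and the same numbers $\mu_k$. Telescoping gives

$$M_{<n}-N_{\le n}=b_n-t_1. \tag{2.6}$$

Conversely, any two lists $(N_n)$ and $(M_n)$ of $m$ nonnegative integers with equal sums arise in this way. One takes $b_n=M_{<n}-N_{\le n}$ and $t_n=M_{<n}-N_{<n}$. From now on $u,v$ are boxes of $D$, and $w,w'$ are boxes of $D'$.

**Lemma 2.3.** *For $k=1,\dots,N$,*

$$\sum_{I\in\mathcal I_k(D)}V_I(x)\prod_{\substack{u\in I\\ w\in D'}}f_{wu}(z_w-x_u)=\sum_{J\in\mathcal I_k(D')}V_{D'\setminus J}(z)\prod_{\substack{w\in J\\ u\in D}}f_{wu}(z_w-x_u). \tag{2.7}$$

*Proof.* Put $X_u=x_u-n_u\Lambda$ and $Z_w=z_w-n_w\Lambda$ in (2.2). By Lemma 2.1, each term is asymptotic to a power of $\tau^{-1}$ times a term of the form appearing in (2.7).

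On the left, the exponent of this power is $e(I)+\sum k_nM_{<n}$. On the right, let $J$ have $k_n$ boxes in column $n$. The exponent then counts the pairs $w\in J$, $w'\notin J$ with $n_{w'}<n_w$, together with the pairs $w\in J$, $u\in D$ with $n_w<n_u$. On either side it equals

$$\sum_nk_n(N_{>n}+M_{<n})-\tfrac12\Big(k^2-\sum_nk_n^2\Big)=\operatorname{ht}+k(N-t_1)-\tfrac12k(k+1),$$

by (2.5) and (2.6). The least height is $\mu_k$ on both sides, so the dominant terms give (2.7). ∎

We can now state the main result of this section. It involves the modified hyperbolic gamma function $G_L$.

**Theorem 2.4.** *Let*

$$K(x,y)=\prod_{w\sim u}\frac1{G_L(y_w-x_u+\sigma/2)}\ \prod_{w\to u}\frac1{G_L(x_u-y_w+\sigma/2)}, \tag{2.8}$$

*where $u\in D$ and $w\in D'$. Then*

$$\big(H^D_{k,\delta}(x)-H^{D'}_{-k,\delta}(y)\big)K(x,y)=0,\qquad k=1,\dots,N,\quad\delta=+,-.$$

*Proof.* Put $z_w=y_w+\sigma/2+ia$. By (A.1), the shift $x_u\to x_u-ih$ multiplies the factors of $K$ belonging to the pair $(u,w)$ by $f_{wu}(z_w-x_u)$. The shift $y_w\to y_w+ih$ has the same effect on them. After division by $K$, the assertion is (2.7). Since $K$ does not depend on $\delta$, both values of $\delta$ are covered. ∎

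Identity (2.7) also has a classical reading. The generating function $\sum_{u,w}\int^{z_w-x_u}\ln f_{wu}$ gives $e^{p_u}=\prod_wf_{wu}(z_w-x_u)$ and $e^{q_w}=\prod_uf_{wu}(z_w-x_u)$. Then (2.7) is the local Bäcklund property $\sum V_I(x)\prod_{I}e^{p_u}=\sum V_{D'\setminus J}(z)\prod_{J}e^{q_w}$, now relating two different systems.

### 2.3 The periodic, nonperiodic and dual Toda cases

Let $m=N\ge2$ and $N_n=M_n=1$. Then $D=D'$ is one full row, and every $k$-subset has minimal height. With indices modulo $N$,

$$H_k=\sum_{|I|=k}\ \prod_{n\in I,\ n+1\notin I}E(x_{n+1}-x_n+\sigma)\,T_I . \tag{2.9}$$

This is the periodic Toda operator $\mathcal A^+_{k,\delta}$ of [HR12], and $K$ is their function $S^+$. Their $S^-$ is obtained by complex conjugation. The table lists the specializations; $1^N$ stands for $N$ ones.

| $(N_n)$ | $(M_n)$ | System | Result in [HR12] |
|---|---|---|---|
| $(1^N)$ | $(1^N)$ | periodic Toda | Theorem 2.7 |
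| $(1^N,0)$ | $(1^N,0)$ | nonperiodic Toda | Theorem 2.8 |
| $(1^N,0,0)$ | $(1^{N-1},0,1,0)$ | nonperiodic Toda, $N\to N-1$ | Corollary 2.9 |
| $(N,0,0,0)$ | $(N-\ell,0,\ell,0)$ | dual Toda, $N\to N-\ell$ | Theorems 2.10, 2.12 |
| $(N)$ | $(N)$ | hyperbolic | Theorem 2.1, $\ell=0$ |

In the third and fourth lines, $K$ does not depend on the isolated $y$-cluster, which is why the particle number appears to drop. In the last two lines the identification involves Gaussian and exponential similarity factors, coming from $E(z)=-2e^{\pi z/\alpha}\sinh(\pi z/\alpha)$.

## 3 Limits of elliptic kernel functions

### 3.1 The clustered Toda case

We place the $y$-clusters halfway between the $x$-clusters:

$$X_u=x_u-n_u\Lambda,\qquad Y_w=y_w-(n_w+\tfrac12)\Lambda . \tag{3.1}$$

Write $\Sigma(x)=\sum_ux_u$ and

$$W_D(x)=\prod_{u\ne v}G_L(x_u-x_v+ia)^{[u\sim v]}\,G_L(x_v-x_u+\eta)^{[u\to v]} .$$

**Theorem 3.1.** *There are constants $C_\Lambda\neq0$ such that*

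$$\Psi(X,Y)^2=C_\Lambda\, e^{-2i\kappa\rho\mathcal E}\,W_D(x)W_{D'}(y)K(x,y)^2\,\big(1+O(e^{-c\Lambda})\big),$$

*where*

$$\mathcal E=\frac{(\Sigma(Y)-\Sigma(X))^2}{L}+2t_1\big(\Sigma(y)-\Sigma(x)\big)+\ell_D(x)-\ell_{D'}(y).$$

*The error is uniform for $|x_u|,|y_w|\le\Lambda/5$ with bounded imaginary parts.*

Thus the renormalization consists only of plane waves and a function of $\Sigma(y)-\Sigma(x)$.

*Proof.* Apply Lemma A.2 to each factor in (2.3). For $\Gamma(Y_w-X_u)$ we have $d=n_w-n_u$ and $\zeta=y_w-x_u+\sigma/2$. For the factors of $W(X)$ we have $d=n_u-n_v$ and $\zeta=x_u-x_v+ia$, and likewise for $W(Y)$. The $G_L$-factors combine to give $W_DW_{D'}K^2$.

It remains to collect the exponents, up to constants. The terms $z^2/L$ give the first term of $\mathcal E$, because

$$\sum_{u,w}(Y_w-X_u)^2-\tfrac12\sum_{u,v}(X_u-X_v)^2-\tfrac12\sum_{w,w'}(Y_w-Y_{w'})^2=(\Sigma(Y)-\Sigma(X))^2 .$$

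Next consider the terms $\pm z$. By (2.6), a variable $x_u$ in column $n$ gets the coefficient

$$-(M_{\ge n}-M_{<n})-(N_{<n}-N_{>n})=b_n+t_n-2t_1 .$$

A variable $y_w$ in column $n$ gets the coefficient

$$(N_{\le n}-N_{>n})-(M_{<n}-M_{>n})=2t_1-b_n-t_{n+1}.$$

These are the remaining terms of $\mathcal E$. ∎

### 3.2 The periodic Toda case

From now on $m=N\ge2$ and $D$ is one full row. Then $W_D=1/U$, where $U$ is the unitary function of [HR12, Subsection 2.3]. Let $\Pi=\{x\in\mathbb R^N:\Sigma(x)=0\}$. Under (3.1), the reduced elliptic configuration space $X_1>\dots>X_N>X_1-L$ becomes the simplex

$$\mathcal C_\Lambda=\{x\in\Pi:\ x_{n+1}-x_n<\Lambda\ \text{ for all } n\in\mathbb Z/N\mathbb Z\}.$$

It contains the ball of radius $\Lambda/2$ and has diameter $O(\Lambda)$. For $|\operatorname{Im}\xi|<a/2$ and $x,y\in\Pi$, put

$$\Psi_\xi(x,y)=U(x)^{-1/2}U(y)^{-1/2}S^+(x,y+\xi),\qquad \Psi^\Lambda_\xi(x,y)=[x,y\in\mathcal C_\Lambda]\,\Psi(X,Y+\xi).$$

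Here $\xi$ is added to every coordinate, and the square roots are chosen continuously. Let $Q_\xi$ and $Q^\Lambda_\xi$ be the operators on $L^2(\Pi)$ with these kernels.

**Theorem 3.2.** *For $|\operatorname{Im}\xi|<a/2$ there are constants $c_\Lambda(\xi)\ne0$ such that*

$$\big\|c_\Lambda(\xi)^{-1}Q^\Lambda_\xi-Q_\xi\big\|_{\rm HS}\le Ce^{-c\Lambda}.$$

*Moreover, with $\beta=\operatorname{Im}\xi$, we have on all of $\Pi\times\Pi$*

$$\Big|\frac{\Psi^\Lambda_\xi(x,y)}{c_\Lambda(\xi)}\Big|\le C\exp\Big(-\kappa\big(\tfrac a2+\beta\big)\sum_n|x_n-y_n|-\kappa\big(\tfrac a2-\beta\big)\sum_n|x_{n+1}-y_n|\Big). \tag{3.2}$$

*Proof.* For one full row, $\ell_D$ is a multiple of $\Sigma$, so $\mathcal E$ is constant on $\Pi\times\Pi$. Taking square roots in Theorem 3.1 gives

$$\Psi^\Lambda_\xi=c_\Lambda(\xi)\,\Psi_\xi\cdot\big(1+O(e^{-c\Lambda})\big),\qquad \|x\|,\|y\|\le\Lambda/6. \tag{3.3}$$

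To bound $\Psi^\Lambda_\xi$ on the whole simplex, we apply (A.3) to every elliptic gamma function in (2.3). Since $\rho-ia$ is real, $|W(X)|=\prod_{u\ne v}|G(X_u-X_v+ia)|$. Since $B$ is 1-Lipschitz, we may drop $\eta$ and $\operatorname{Re}\xi$ from its arguments at the cost of a constant factor. With $\mathcal D$ as in Appendix B, the result is

$$|\Psi^\Lambda_\xi|\le Ce^{aNp_1}\exp\Big(-\kappa\big(\tfrac a2+\beta\big)\mathcal D\big(X,Y+\tfrac\Lambda2\big)-\kappa\big(\tfrac a2-\beta\big)\mathcal D\big(X,Y-\tfrac\Lambda2\big)\Big).$$

The point $Y+\Lambda/2$ has coordinates $y_n-n\Lambda$. Modulo $L$ and after cyclic relabelling, $Y-\Lambda/2$ has coordinates $y_{n-1}-n\Lambda$. Lemma B.1 therefore bounds the two energies from below by $\sum|x_n-y_n|$ and $\sum|x_{n+1}-y_n|$, respectively.

At $x=y=0$ both energies vanish, and all the estimates used from (A.3) are two-sided. Together with (3.3), this gives $e^{aNp_1}\le C|c_\Lambda(\xi)|$. Hence (3.2) holds.

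The exponent in (3.2) is minus a norm on $\Pi\times\Pi$. By (3.3), the limit $\Psi_\xi$ obeys the same bound. So both kernels have $L^2$-norm $O(e^{-c\Lambda})$ outside the region in (3.3). Inside that region, (3.3) gives the required estimate. ∎

Standard perturbation theory for compact operators now yields the following.

**Corollary 3.3.** *The $j$th singular values of $c_\Lambda(\xi)^{-1}Q^\Lambda_\xi$ and $Q_\xi$ differ by $O(e^{-c\Lambda})$, uniformly in $j$. Each nonzero eigenvalue of $Q_\xi$ is the limit of a group of eigenvalues of $c_\Lambda(\xi)^{-1}Q_\xi^\Lambda$ with the same total algebraic multiplicity. The corresponding Riesz projections converge in norm.*

## 4 Limits of elliptic Hamiltonians

Fix $\delta$ and $1\le k\le N-1$. Let $\mathcal W$ be the group generated by the permutations of $X$ and the translations of $X$ by $L\mathbb Z^N\cap\Pi$. It acts on $x\in\Pi$ by isometries, with fundamental domain $\mathcal C_\Lambda$. On functions of differences, $T_I$ is the shift $x\to x-ih\varepsilon_I$, where $\varepsilon_I$ is the projection onto $\Pi$ of the indicator vector of $I$.

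We regard $A_k$ as an operator in $L^2(\mathcal C_\Lambda,|W|dx)$, defined on the entire $\mathcal W$-invariant functions. This makes sense because $|W|$ vanishes quadratically on the walls. We regard the Toda operator (2.9) as an operator in $L^2(\Pi)$, defined on the space $\mathcal G$ of entire functions that obey a bound

$$|\gamma(x+it)|\le Ce^{-c\|x\|^2+C\|t\|^2}.$$

Finally, put

$$\mathcal N=\exp\Big(\frac{\pi k(N-k)\rho(\rho-ih)}{\alpha L}\Big),\qquad g(x)=\exp\Big(\frac{i\kappa\rho}{\Lambda}\sum_nx_n^2\Big).$$

Let $J_\Lambda$ be the isometry into $L^2(\Pi)$ that multiplies by $|W|^{1/2}g/|g|$ and extends by zero.

**Theorem 4.1.** *For large $\Lambda$, the operators $\mathcal NA_k$ and $H_k$ are positive. Their Friedrichs extensions $\hat A^\Lambda$ and $\hat H$ have compact inverses, and*

$$\lim_{\Lambda\to\infty}\big\|J_\Lambda(\hat A^\Lambda)^{-1}J_\Lambda^*-\hat H^{-1}\big\|=0 .$$

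*In particular, the $j$th eigenvalue of $\hat A^\Lambda$ tends to the $j$th eigenvalue of $\hat H$, for every $j$.*

### 4.1 The quadratic forms

For $u\ne v$ let $z_{uv}=X_u-X_v+L[u>v]$. Then $z_{uv}+z_{vu}=L$, and $0<z_{uv}<L$ on $\mathcal C_\Lambda$. Also $z_{uv}=x_u-x_v+j\Lambda$, where $1\le j<N$ and $j\equiv v-u \pmod N$. On $\Pi$ we have

$$\sum_{u<v}\big(z_{uv}^2/L-z_{uv}\big)=\Lambda^{-1}\sum_nx_n^2+\text{const}.$$

Using this and (2.1), we obtain

$$g\,\mathcal NA_k\,g^{-1}=\sum_{|I|=k}V_I^\Lambda T_I,\qquad V^\Lambda_I=\prod_{u\in I,\,v\notin I}\frac{\theta_\delta(\rho-z_{uv})}{\theta_\delta(-z_{uv})}.$$

By the difference equations for $G$, the weight $|W|$ is a constant multiple of $\prod_{u<v}s_+(z_{uv})s_-(z_{uv})$. Hence

$$|W|=\text{const}\cdot|g|^2\omega^\Lambda,\qquad \omega^\Lambda=\prod_{u<v}\theta_+(-z_{uv})\theta_-(-z_{uv}).$$

We may therefore work in $L^2(\mathcal C_\Lambda,\omega^\Lambda dx)$ with the functions $\phi=g\psi$, where $\psi$ is entire and invariant. We denote the space of these functions by $\mathcal G_\Lambda$. In this picture $J_\Lambda$ is multiplication by $(\omega^\Lambda)^{1/2}$.

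The functions $\overline{\phi(\bar x)}\,\omega^\Lambda V^\Lambda_I\,T_I\phi$ are entire and periodic, and $\mathcal W$ permutes them. We unfold their integrals to the torus, shift the $I$th contour by $ih\varepsilon_I/2$, and fold back. This expresses the quadratic form of our operator as

$$q_\Lambda(\phi)=\int_{\mathcal C_\Lambda}\sum_Im_I\,dx,\qquad m_I(x)=|\phi(x-ih\varepsilon_I/2)|^2\,\omega^\Lambda_I(x).$$

The sum $\sum_Im_I$ is $\mathcal W$-invariant, and

$$\omega_I^\Lambda={\prod}'\,\theta_+(-z_{uv})\theta_-(-z_{uv})\prod_{u\in I,\,v\notin I}\theta_{-\delta}\big(-z_{uv}-\tfrac{ih}2\big)\,\theta_\delta\big(\Lambda+\eta-z_{uv}+\tfrac{i\alpha}2\big).$$

The primed product runs over the pairs $u<v$ not separated by $I$, and it is nonnegative. The remaining theta functions are products of factors $1+e^{r}$ with $r$ real. Thus $q_\Lambda\ge0$. In the same way, the Toda form on $\mathcal G$ is

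$$q(\gamma)=\sum_I\int_\Pi|\gamma(x-ih\varepsilon_I/2)|^2\omega_I\,dx,\qquad \omega_I=\prod_{n\in I,\ n+1\notin I}\big(1+e^{2\pi(x_{n+1}-x_n+\eta)/\alpha}\big).$$

Let $d(z)=\min(1,\operatorname{dist}(z,L\mathbb Z))$. The product for $\theta$ gives

$$\omega_I^\Lambda\ge c\,\omega_I\,{\prod}'d(z_{uv})^2\quad\text{on }\Pi, \tag{4.1}$$

$$\omega^\Lambda\le C\prod_{u<v}d(z_{uv})^2,\qquad \omega_I^\Lambda\le Ce^{C\|x\|}\quad\text{on }\mathcal C_\Lambda . \tag{4.2}$$

For (4.1), use $|1-e^r|\ge1-e^{-|r|}$ in the primed product, and note that each factor of $\omega_I$ occurs among the factors $1+e^r$. For the last bound in (4.2), use $z_{uv}\ge\Lambda-2\|x\|$. We also have $\omega^\Lambda\to1$ and $\omega^\Lambda_I\to\omega_I$, locally uniformly.

### 4.2 A uniform confinement estimate

To absorb the zeros of the weights on the walls, we introduce

$$\Delta(x)=\prod_{u<v}\vartheta(z_{uv}),\qquad \vartheta(z)=\frac{\zeta}{(\zeta^2+4h^2)^{1/2}},\qquad \zeta=\frac L\pi\sin\frac{\pi z}L .$$

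For large $L$ and $|\operatorname{Im}z|\le3h/4$ we have $|\operatorname{Im}\zeta|\le h$. So $\vartheta$ is analytic in this strip, and $|\vartheta|\le1$ there. On the real line, $c\,d\le|\vartheta|\le C\,d$. Moreover $\Delta\to1$ locally uniformly in the corresponding tube.

**Lemma 4.2.** *Let $\phi\in\mathcal G_\Lambda$ and $\chi=\Delta\phi$. Then for all $x_0\in\Pi$,*

$$|\chi(x_0)|^2+\|\nabla\chi(x_0)\|^2\le Ce^{-c\|x_0\|}\,q_\Lambda(\phi).$$

*The same bound holds for $\chi\in\mathcal G$, with $q(\chi)$ on the right.*

*Proof.* A unit ball $\mathcal B\subset\Pi$ meets a bounded number of images of $\mathcal C_\Lambda$ under $\mathcal W$. By (4.1) and the invariance of $\sum m_I$,

$$\sum_I\int_{\mathcal B}|\chi(x-ih\varepsilon_I/2)|^2\omega_I\,dx\le Cq_\Lambda(\phi), \tag{4.3}$$

uniformly in the position of $\mathcal B$.

The function $\gamma(x)=\chi(x)e^{-(x-x_0)^2}$ is analytic in the tube and has Gaussian decay there. Since $\ln\omega_I$ is Lipschitz, $\omega_I(x_0)\le e^{C\|x-x_0\|}\omega_I(x)$. Summing (4.3) over a covering by unit balls and applying Plancherel's theorem, we get

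$$\int_\Pi|\hat\gamma(p)|^2\sum_I\omega_I(x_0)e^{h\varepsilon_I\cdot p}\,dp\le Cq_\Lambda(\phi).$$

We bound the sum over $I$ from below in two ways. The vectors $\varepsilon_I$ span $\Pi$ and add up to zero, and $\omega_I\ge1$. So the sum is at least $e^{2c\|p\|}$. By the arithmetic–geometric mean inequality, it is also at least the geometric mean of the numbers $\omega_I(x_0)$. Every bond $(n,n+1)$ occurs in some $\omega_I$, and $\max_n(x_{n+1}-x_n)$ dominates a positive multiple of $\|x\|$ on $\Pi$. So this mean is at least $C^{-1}e^{2c\|x_0\|}$.

Combining the two bounds gives

$$\int_\Pi|\hat\gamma(p)|^2e^{c\|p\|}\,dp\le Ce^{-c\|x_0\|}q_\Lambda(\phi).$$

Now $\gamma$ and $\chi$ agree to first order at $x_0$, so Fourier inversion and the Cauchy–Schwarz inequality finish the proof. For $\chi\in\mathcal G$, the analog of (4.3) is immediate and the same argument applies. ∎

By (4.2), $J_\Lambda\phi$ equals $\chi$ times a uniformly bounded function that tends to 1 pointwise. Lemma 4.2 and the Arzelà–Ascoli theorem show that the functions $\chi$ with form value at most 1 lie in a compact subset of $L^2(\Pi)$ independent of $\Lambda$. In particular, $\hat A^\Lambda$ and $\hat H$ have compact inverses.

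### 4.3 Convergence of the forms

We use the symbols $q_\Lambda$ and $q$ also for the closed forms.

**Lemma 4.3.**

(i) *For $\gamma\in\mathcal G$ there are $\phi_\Lambda\in\mathcal G_\Lambda$ with $J_\Lambda\phi_\Lambda\to\gamma$ and $q_\Lambda(\phi_\Lambda)\to q(\gamma)$. They depend linearly on $\gamma$.*

(ii) *Suppose that $q_\Lambda(\phi_\Lambda)$ is bounded along a sequence $\Lambda\to\infty$. Then along a subsequence, $J_\Lambda\phi_\Lambda$ converges in $L^2(\Pi)$ to some $\chi$ in the domain of $q$, and $q(\chi)\le\liminf q_\Lambda(\phi_\Lambda)$.*

*Proof.* (i) Put $\phi_\Lambda=g\sum_{\varpi\in\mathcal W}(\gamma/g)\circ\varpi$. For large $\Lambda$, the function $\gamma/g$ has Gaussian decay with constants independent of $\Lambda$, so $\phi_\Lambda\in\mathcal G_\Lambda$.

If $x\in\mathcal C_\Lambda$ and $\varpi\ne1$, then $\|\varpi x\|\ge\Lambda/2$. The terms with $\varpi\neq1$ therefore add up to $O(e^{-c\Lambda^2})$, also after bounded imaginary shifts. The factors $g$ and $\omega^\Lambda_I$ are $O(e^{C\Lambda})$ there, so these terms are negligible. The remaining term is $\gamma$, and dominated convergence applies to it by (4.2).

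(ii) By approximation in the form norm, we may assume $\phi_\Lambda\in\mathcal G_\Lambda$. Put $\chi_\Lambda=\Delta\phi_\Lambda$. Along a subsequence, $\chi_\Lambda$ and $J_\Lambda\phi_\Lambda$ converge in $L^2(\Pi)$ to a common limit $\chi$. By (4.3) we may also assume that $\chi_\Lambda(\cdot-ih\varepsilon_I/2)$ converges weakly in $L^2_{\rm loc}$ to some $\chi_I$.

On compact sets, $m_I=(1+o(1))\,|\chi_\Lambda(\cdot-ih\varepsilon_I/2)|^2\omega_I$. Hence

$$\sum_I\int_\Pi|\chi_I|^2\omega_I\,dx\le\liminf q_\Lambda(\phi_\Lambda). \tag{4.4}$$

Cauchy's theorem for $\chi_\Lambda$, together with (4.3), gives in the limit

$$\int_\Pi\chi_I(x)\gamma(x)\,dx=\int_\Pi\chi(x)\gamma(x+ih\varepsilon_I/2)\,dx,\qquad\gamma\in\mathcal G. \tag{4.5}$$

This relation determines $\chi_I$ from $\chi$.

It remains to approximate $\chi$ by elements of $\mathcal G$. Relation (4.5) is preserved when we multiply $\chi$ by $e^{-sx^2}$ and $\chi_I$ by $e^{-s(x-ih\varepsilon_I/2)^2}$, with $s>0$. It is also preserved when we convolve both functions with a normalized Gaussian. Both operations tend strongly to the identity in $L^2(dx)$ and in $L^2(\omega_Idx)$, as $s$ and the width of the Gaussian tend to zero. For the convolution, this uses that $\ln\omega_I$ is Lipschitz. Applied in succession, they map $\chi$ into $\mathcal G$. So $\chi$ lies in the domain of the closure of $q$, and $q(\chi)$ is the left side of (4.4). ∎

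*Proof of Theorem 4.1.* Positivity and compactness were shown above. Let $\lambda_j^\Lambda$ and $\lambda_j$ be the eigenvalues in nondecreasing order. By Lemma 4.3(i) and the min-max principle, $\limsup\lambda^\Lambda_j\le\lambda_j$.

Take any sequence $\Lambda\to\infty$, and choose orthonormal eigenvectors $e^\Lambda_j$. By Lemma 4.3(ii) and a diagonal argument, there is a subsequence along which $J_\Lambda e^\Lambda_j\to e_j$ for all $j$. The vectors $e_j$ are orthonormal, and

$$q(e_j)\le\liminf\lambda_j^\Lambda\le\lambda_j .$$

By induction on $j$, the variational principle forces $\hat He_j=\lambda_je_j$ and $\lambda^\Lambda_j\to\lambda_j$.

The first $n$ terms in the spectral expansions of the inverses thus converge in norm. The remainders have norms $1/\lambda^\Lambda_{n+1}$ and $1/\lambda_{n+1}$, and $\lambda_n\to\infty$. This gives norm convergence along the subsequence. Since the sequence was arbitrary, the theorem follows. ∎

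## Appendix A. Elliptic and hyperbolic gamma functions

The following properties are from [Rui97], in the notation of [HR12, Appendix A]. The meromorphic function $G_L$ is symmetric in $a_\pm$ and satisfies

$$\frac{G_L(z+ih/2)}{G_L(z-ih/2)}=1+e^{2\pi z/\alpha},\qquad G_L(z)G_L(-z)=\text{const}\cdot e^{-i\kappa z^2}. \tag{A.1}$$

Its zeros lie on $i[a,\infty)$ and its poles on $-i[a,\infty)$. It has modulus 1 on $\mathbb R$. As $\operatorname{Re}z\to-\infty$ with $\operatorname{Im}z$ bounded, $G_L(z)=1+O(e^{-c|\operatorname{Re}z|})$.

The elliptic gamma function $G(z)=G(\pi/L,a_+,a_-;z)$ is $L$-periodic and satisfies $G(-z)=1/G(z)$. It has modulus 1 on $\mathbb R$, and no zeros or poles for $|\operatorname{Im}z|<a$. Its difference equations are

$$\frac{G(z+ih/2)}{G(z-ih/2)}=\text{const}\cdot e^{-i\pi z/L}s_\delta(z-i\alpha/2). \tag{A.2}$$

The next lemma is the part of Narukawa's formula [Nar04] that we need. We include a short proof.

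**Lemma A.1.** *Let $F(z)=\prod_{l\ge0}G_L(z-lL)\big/\prod_{l\ge1}G_L(-z-lL)$. There are real numbers $p_0,p_1$, depending on $L$, such that*

$$G(z)=F(z)\exp\Big(i\kappa\Big(\frac{z^3}{3L}+\frac{z^2}2\Big)+ip_1z+ip_0\Big).$$

*Proof.* Let $R$ be the logarithmic derivative of $G(z)F(z)^{-1}e^{-i\kappa(z^3/3L+z^2/2)}$. It is analytic for $|\operatorname{Im}z|<a$. By (A.1), $F(z+L)/F(z)=\text{const}\cdot e^{-i\kappa(z+L)^2}$, so $R$ is $L$-periodic.

Also by (A.1), $F(z+ih/2)/F(z-ih/2)=\theta(z-i\alpha/2)$. In view of (A.2) and (2.1), $R(z+ih/2)-R(z-ih/2)$ is a polynomial. Being periodic, it is constant. Hence $R'$ is an elliptic function without poles, so it is constant. It vanishes because $R$ is periodic. Taking moduli on $\mathbb R$ shows that $p_0$ and $p_1$ are real. ∎

Let $B$ be the even $L$-periodic function with $B(z)=|z|-z^2/L$ for $|z|\le L$. For $z\in\mathbb R$ and fixed $\beta\in(-a,a]$ we have

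$$|G(z+i\beta)|\le C\exp\big(\beta(\kappa B(z)-p_1)\big). \tag{A.3}$$

The reverse inequality holds, with another constant, if $|\beta|<a$ or $\operatorname{dist}(z,L\mathbb Z)\ge1$. To see this, take $z\in[-L,0]$ in Lemma A.1. All arguments of $G_L$ in $F$ then have nonpositive real part. So $F$ is bounded, and in the stated cases bounded away from zero, uniformly in large $L$. The exponential factor supplies the right side of (A.3).

**Lemma A.2.** *There is a constant $C'_\Lambda\neq0$ with the following property. For an integer $d$ with $|d|<m$ and $z=\zeta-d\Lambda-\rho/2$,*

$$\Gamma(z)=C'_\Lambda\,\frac{\exp\big(-i\kappa\rho(z^2/L\pm z)\big)}{G_L(\zeta)^{[d=0]}\,G_L(\sigma-\zeta)^{[m\,|\,d+1]}}\,\big(1+O(e^{-c\Lambda})\big).$$

*The sign is $+$ for $d\ge0$ and $-$ for $d<0$. The error is uniform for $|\zeta|\le\Lambda/2$ with $\operatorname{Im}\zeta$ bounded.*

*Proof.* By Lemma A.1,

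$$\Gamma(z)=C'_\Lambda\, e^{-i\kappa\rho(z^2/L+z)}\,\frac{F(\zeta-\sigma-(d+1)\Lambda)}{F(\zeta-d\Lambda)} .$$

Let $d\ge0$. Every $G_L$-factor other than those displayed in the lemma has an argument with real part at most $-\Lambda/2+|\eta|$. The product of these factors is $1+O(e^{-c\Lambda})$. For $d<0$, use $\Gamma(z)=\Gamma(z-L)$, which replaces $d$ by $d+m$, together with $(z-L)^2/L+(z-L)=z^2/L-z$. ∎

## Appendix B. A Coulomb gas inequality

For $X,Z\in\mathbb R^N$, define the energy

$$\mathcal D(X,Z)=\sum_{j,l}\Big(B(X_j-Z_l)-\tfrac12B(X_j-X_l)-\tfrac12B(Z_j-Z_l)\Big).$$

**Lemma B.1.** *Suppose that $X_1\ge\dots\ge X_N\ge X_1-L$, that the same holds for $Z$, and that $\Sigma(X)=\Sigma(Z)$. Then*

$$\mathcal D(X,Z)\ge\sum_{n=1}^N|X_n-Z_n| .$$

*Proof.* Extend both sequences to $n\in\mathbb Z$ by $X_{n+N}=X_n-L$ and $Z_{n+N}=Z_n-L$, and put

$$\nu(s)=\sum_{n\in\mathbb Z}\big([s<X_n]-[s<Z_n]\big).$$

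This function is integer-valued and $L$-periodic, and it has mean zero. Both sequences are monotone, so for each $s$ the nonzero terms in the sum have the same sign. Hence $\int_0^L|\nu|\,ds=\sum_{n=1}^N|X_n-Z_n|$.

Let $\varphi(s)=\sum_{n=1}^N\big(B(s-X_n)-B(s-Z_n)\big)$. On the circle $\mathbb R/L\mathbb Z$, the distribution $B''$ is twice the Dirac mass minus $2/L$. So $\varphi''=-2\nu'$, and comparing means gives $\varphi'=-2\nu$. Therefore

$$\mathcal D=-\frac12\sum_{n=1}^N\big(\varphi(X_n)-\varphi(Z_n)\big)=\frac12\int\varphi\,d\nu=\int_0^L\nu^2\,ds\ge\int_0^L|\nu|\,ds .$$

The last step uses that $\nu$ is integer-valued. ∎

## References

[AHK26] G. Arutyunov, L. Hardi, R. Klabbers, *Quantum trigonometric spin Ruijsenaars–Schneider models from K-theoretic Coulomb branches*, arXiv:2607.28043.

[BKP18] O. Babelon, K. K. Kozlowski, V. Pasquier, *Baxter operator and Baxter equation for q-Toda and Toda₂ chains*, arXiv:1803.06196.

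[CZ01] Yu. Chernyakov, A. Zotov, *Integrable many-body systems via Inozemtsev limit*, arXiv:hep-th/0102069.

[FT19] M. Finkelberg, A. Tsymbaliuk, *Multiplicative slices, relativistic Toda and shifted quantum affine algebras*, Progr. Math. 330 (2019).

[GKKS21] A. Gorsky, P. Koroteev, O. Koroteeva, S. Shakirov, *Double Inozemtsev limits of the quantum DELL system*, arXiv:2110.02157.

[GKKV19] A. Gorsky, O. Koroteeva, P. Koroteev, A. Vainshtein, *On dimensional transmutation in 1+1D quantum hydrodynamics*, arXiv:1910.02606.

[HR12] M. Hallnäs, S. Ruijsenaars, *Kernel functions and Bäcklund transformations for relativistic Calogero–Moser and Toda systems*, J. Math. Phys. 53 (2012), 123512.

[Ino89] V. I. Inozemtsev, *The finite Toda lattices*, Commun. Math. Phys. 121 (1989), 629–638.

[JKL26] S. Jeong, T. Kimura, N. Lee, *Q-operators, cluster mutations, and flavored Toda chain*, arXiv:2611.19436.

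[KN03] Y. Kajihara, M. Noumi, *Multiple elliptic hypergeometric series: an approach from the Cauchy determinant*, Indag. Math. 14 (2003), 395–421.

[Nar04] A. Narukawa, *The modular properties and the integral representations of the multiple elliptic gamma functions*, Adv. Math. 189 (2004), 247–267.

[Rai09] E. M. Rains, *Limits of elliptic hypergeometric integrals*, Ramanujan J. 18 (2009), 257–306.

[RR25] E. Rains, H. Rosengren, *Q-operators for the Ruijsenaars model*, arXiv:2503.18057.

[Rui87] S. Ruijsenaars, *Complete integrability of relativistic Calogero–Moser systems and elliptic function identities*, Commun. Math. Phys. 110 (1987), 191–213.

[Rui90] S. Ruijsenaars, *Relativistic Toda systems*, Commun. Math. Phys. 133 (1990), 217–247.

[Rui94] S. Ruijsenaars, *Systems of Calogero–Moser type*, in: Particles and Fields (Banff, 1994), Springer, 1999.

[Rui97] S. Ruijsenaars, *First order analytic difference equations and integrable quantum systems*, J. Math. Phys. 38 (1997), 1069–1146.

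[Rui06] S. Ruijsenaars, *Zero-eigenvalue eigenfunctions for differences of elliptic relativistic Calogero–Moser Hamiltonians*, Theor. Math. Phys. 146 (2006), 25–33.

[SS18] G. Schrader, A. Shapiro, *On b-Whittaker functions*, arXiv:1806.00747.

[Vas26] M. Vasilev, *Integrability of the deformed Toda systems*, arXiv:2609.20679.
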